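\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{The integer Chebyshev constant of short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t(I)$ be the integer Chebyshev constant of a real interval $I$. Borwein and Erd\'elyi asked for the limit points of $1/t([0,1/m])-m$. We show that this sequence converges to the Schur--Siegel--Smyth trace constant, and we find the next term of its expansion. This follows from an exact formula for intervals lying close to a rational number. We also prove that the Hilbert--Fekete inequality is strict for every interval of length less than $4$, and that $t(I)/|I|^{1/2}$ has a limiting distribution for random short intervals.
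\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a compact real interval of length $|I|>0$. For $n\geqslant 1$, let $t_n(I)$ be the least supremum norm on $I$ of a non-zero polynomial with integer coefficients and of degree at most $n$. The sequence $t_n(I)$ is submultiplicative, and
\[
t(I):=\lim_{n\to\infty}t_n(I)^{1/n}=\inf_{n\geqslant 1}t_n(I)^{1/n}
\]
is called the \emph{integer Chebyshev constant} of $I$. One has $t(I)=1$ if $|I|\geqslant 4$. For shorter intervals, the work of Hilbert \cite{Hilbert} and Fekete \cite{Fekete} gives
\begin{equation}\label{eq:HF}
|I|/4\leqslant t(I)\leqslant |I|^{1/2}/2,
\end{equation}
and the value of $t(I)$ is not known in any case. See \cite{BE,Pritsker} for the history of the subject.

The intervals $[0,1/m]$, and more generally the Farey intervals, were studied by Amoroso \cite{Amoroso}, by Borwein and Erd\'elyi \cite{BE}, and by Flammang, Rhin and Smyth \cite{FRS}. The sequence $1/t([0,1/m])-m$ is bounded, and its limit points lie between $1.77$ and $2$. One of the open problems listed in \cite{BE} is to determine its limit, or its limit points.

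These authors also related the question to the \emph{Schur--Siegel--Smyth constant} $\lambda$, the lower limit of $\tr(\alpha)/\deg(\alpha)$ over the totally positive algebraic integers $\alpha$. Small integer polynomials on $[0,1/m]$ give lower bounds for $\lambda$, see \cite{BE}. In the other direction, auxiliary functions of the kind introduced by Smyth \cite{Smyth} give small integer polynomials on Farey intervals, see \cite{FRS}. Since then, Smith \cite{Smith} has characterised the limit distributions of conjugate algebraic integers. Burgos Gil, Menares, Qu and Sombra \cite{BMQS} have proved a duality theorem for essential minima of heights, and Qu and Yang \cite{QY} have expressed the integer Chebyshev constant of a fixed set as an essential minimum. We are concerned here with the behaviour of $t(I)$ as $I$ shrinks. Our first result answers the question of Borwein and Erd\'elyi, with the exact rate of convergence.

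\begin{Theorem}\label{thm:A}
For $m\geqslant 30$, the sequence $1/t([0,1/m])-m$ is strictly increasing, and
\[
m+\lambda-\frac{16}{m}\leqslant\frac{1}{t([0,1/m])}<m+\lambda .
\]
There is a constant $\sigma^2\geqslant\sqrt{\mathrm e}$ such that
\[
\frac{1}{t([0,1/m])}=m+\lambda-\frac{\sigma^2+o(1)}{2m}\qquad(m\to\infty).
\]
More generally, if $p,q,r,s$ are integers with $q,s>0$ and $qr-ps=1$, then
\[
\frac{1}{t([p/q,r/s])}=s+\lambda q-(\sigma^2+o(1))\frac{q^2}{2s}\qquad(s/q\to\infty).
\]
\end{Theorem}

The constant $\sigma^2$ is the largest variance of an extremal measure for the trace problem (Definition~\ref{def:sigma}). We do not evaluate $\lambda$ or $\sigma^2$. It is known that $1.80203\leqslant\lambda<1.89831$, see \cite{OSS,Smith}. For instance, we obtain
\[
1/t([0,1/m])\geqslant m+1.80203-16/m\qquad(m\geqslant 30).
\]

For other intervals, the constant $\lambda$ has to be replaced by a periodic function. For $a\in\RR$, let $\cA(a)$ be the set of algebraic integers whose conjugates all lie in $[a,+\infty[$, and put
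\[
\lambda(a):=\liminf_{\alpha\in\cA(a)}\Big(\frac{\tr(\alpha)}{\deg(\alpha)}-a\Big).
\]
Then $\lambda(0)=\lambda$ and $\lambda(a+1)=\lambda(a)$.

\begin{Theorem}\label{thm:B}
Let $p/q$ be a reduced fraction with $q>0$, and let $\bar p$ be an inverse of $p$ modulo $q$. Let $\delta>0$ be such that $u:=1/(q^2\delta)\geqslant 30$, and let
\[
I=[p/q+\delta',\,p/q+\delta],\qquad 0\leqslant\delta'\leqslant\frac{u}{u+16}\,\delta .
\]
Then $t(I)$ does not depend on $\delta'$, and
\[
u+\lambda(u+\bar p/q)-\frac{16}{u}\leqslant\frac{1}{q\,t(I)}<u+\lambda(u+\bar p/q).
\]
The function $\lambda(\cdot)$ is continuous and non-constant. In particular, the limit points of $1/t([0,x])-1/x$, as the real number $x$ decreases to $0$, fill an interval of positive length.
\end{Theorem}

Both theorems rest on Smith's theorem and on the change of variable used in \cite{BE,FRS}. The additional point is that, for $u\geqslant 30$, the problem is \emph{exactly} equivalent to an extremal problem on an interval of the fixed length $16$ (Proposition~\ref{prop:exact}). This is what gives the uniform error term and the second term of the expansion.

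We then consider intervals in arbitrary position. An example of Trigub, recalled in \cite{Pritsker}, shows that the factor $1/2$ in \eqref{eq:HF} cannot be lowered even for very short intervals. We prove that it is never attained, and we describe the typical size of $t(I)$.

\begin{Theorem}\label{thm:C}
\begin{enumerate}
\item If $0<|I|<4$, then $t(I)<|I|^{1/2}/2$.
\item For every interval $I$, one has $t_1(I)/12\leqslant t(I)\leqslant t_1(I)$.
\item Let $\xi$ be uniformly distributed in $[0,1]$. As $\ell\to0$, the law of
\[
\ell^{-1/2}\,t([\xi-\ell/2,\,\xi+\ell/2])
\]
converges weakly to a probability measure $\nu$. The support of $\nu$ is $[0,1/2]$, and $\nu([0,x])=12x^2/\pi^2+O(x^4)$ as $x\to0$.
\end{enumerate}
\end{Theorem}

After fixing some conventions, we collect in Section~2 the facts on auxiliary functions that we need. In Section~3 we extend $t(\cdot)$ to a continuous function on $\GL_2(\ZZ)\backslash\GL_2(\RR)$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~4, and Theorem~\ref{thm:C} in Section~5.

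\renewcommand{\thesubsubsection}{\arabic{subsubsection}}
\subsection*{Conventions and terminology}

\subsubsection{}
Unless otherwise stated, an interval is compact and of positive length. We write $\|\cdot\|_J$ for the supremum norm on $J$. The set of Borel probability measures on an interval carries the weak topology, for which it is compact.

\subsubsection{}
The lower limit of a real function $h$ on an infinite set $\cA$ is the supremum, over the finite subsets $S$ of $\cA$, of $\inf_{\cA\setminus S}h$.

\subsubsection{}
An \emph{auxiliary function} is a function $\varphi=\frac1N\log|Q|$, where $Q\in\ZZ[Y]$ is non-zero and $N$ is a positive integer. Its \emph{degree} is $\deg(\varphi):=\deg(Q)/N$. A linear combination of auxiliary functions with non-negative rational coefficients is an auxiliary function.

\section{Auxiliary functions on a real interval}

\subsection{Reminder on potential theory}

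Let $J=[\xi-2c,\xi+2c]$ with $c>0$. Every $z\in\CC$ can be written $z=\xi+c(\zeta+\zeta^{-1})$ with $|\zeta|\geqslant1$. The \emph{Green function} $G_J(z):=\log|\zeta|$ is continuous and non-negative, and it vanishes exactly on $J$. The \emph{equilibrium measure} $\omega_J$ is the image of the uniform measure on the circle $|\zeta|=1$. Its mean is $\xi$, and
\[
\int\log|z-y|\dd\omega_J(y)=\log c+G_J(z).
\]
Since the leading coefficient of an integer polynomial has modulus at least $1$, every auxiliary function satisfies
\begin{equation}\label{eq:capacity}
\int\varphi\dd\omega_J\geqslant\deg(\varphi)\log c .
\end{equation}
We also use Bernstein's inequality \cite[Theorem~5.5.7]{Ransford}: if $P\in\CC[Y]$ has degree at most $n$, then
\begin{equation}\label{eq:Bernstein}
|P(z)|\leqslant\|P\|_J\,\mathrm e^{nG_J(z)}\qquad(z\in\CC).
\end{equation}
Hence $\varphi\leqslant\max_J\varphi+\deg(\varphi)G_J$ for every auxiliary function $\varphi$.

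\begin{Lemma}\label{lem:degree}
Let $\varphi$ be an auxiliary function with $\varphi(y)\leqslant y-a+1/100$ on $[a,a+12]$. Then $\deg(\varphi)<11/2$.
\end{Lemma}

\begin{proof}
By \eqref{eq:capacity}, $\deg(\varphi)\log3\leqslant6.01$, whereas $\frac{11}{2}\log3>6.04$.
\end{proof}

\subsection{Arithmetic measures}

\begin{Definition}
For an interval $J$, let $\MM(J)$ be the set of probability measures $\mu$ on $J$ such that $\int\varphi\dd\mu\geqslant0$ for every auxiliary function $\varphi$.
\end{Definition}

Auxiliary functions are upper semicontinuous, so $\MM(J)$ is compact. By \eqref{eq:capacity}, it contains the equilibrium measure of every subinterval of $J$ of length $4$.

\begin{Theorem}[Smith {\cite[Theorem~1.5]{Smith}}]\label{thm:Smith}
Let $|J|>4$ and $\mu\in\MM(J)$. There is a sequence of distinct algebraic integers, with all their conjugates in $J$, such that the uniform probability measures on their sets of conjugates converge to $\mu$.
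\end{Theorem}

\begin{Lemma}\label{lem:variance}
If $|J|>4$, every $\mu\in\MM(J)$ has variance at least $\sqrt{\mathrm e}$.
\end{Lemma}

\begin{proof}
Schur \cite{Schur} proved that real numbers $x_1,\dots,x_d$ with $d\geqslant2$ satisfy
\[
\prod_{i<j}(x_i-x_j)^2\leqslant\Big(\frac{x_1^2+\dots+x_d^2}{d^2-d}\Big)^{(d^2-d)/2}\prod_{k=1}^dk^k .
\]
Apply this to the conjugates of a totally real algebraic integer of degree $d$, translated so as to have mean zero. The left-hand side is at least $1$, and $\sum_{k\leqslant d}k\log k=\frac12d^2\log d-\frac14d^2+O(d\log d)$. So the variance $v$ of the conjugates satisfies $\log v\geqslant\frac12+O(d^{-1}\log d)$. The degrees tend to infinity along the sequence of Theorem~\ref{thm:Smith}, and the lemma follows.
\end{proof}

The next statement is the linear programming duality behind Smyth's method. Versions of it are found in \cite{Smyth,Smith,BMQS}.

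\begin{Lemma}\label{lem:duality}
Let $|J|\geqslant4$, let $f$ be a continuous real function on $J$, and put $\Lambda=\min_{\mu\in\MM(J)}\int f\dd\mu$. For every $\varepsilon>0$, there is an auxiliary function $\varphi$ with $\varphi\leqslant f-\Lambda+\varepsilon$ on $J$.
\end{Lemma}

\begin{proof}
For a non-zero $Q\in\ZZ[Y]$ and $\eta>0$, the function $L_{Q,\eta}=\log\max(|Q|,\eta)$ is continuous. By monotone convergence, no probability measure $\mu$ on $J$ satisfies both $\int f\dd\mu\leqslant\Lambda-\varepsilon$ and all the conditions $\int L_{Q,\eta}\dd\mu\geqslant0$. By compactness, the same is true for finitely many of these functions, say $L_1,\dots,L_k$. Thus, as $\mu$ runs over the probability measures on $J$, the vectors
\[
\Big(\int f\dd\mu-\Lambda+\varepsilon,\ -\int L_1\dd\mu,\ \dots,\ -\int L_k\dd\mu\Big)
\]
form a compact convex set which does not meet $]-\infty,0]^{k+1}$. Separating the two sets and testing on Dirac measures, we find $c_0,\dots,c_k\geqslant0$ such that
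\[
c_1L_1+\dots+c_kL_k<c_0(f-\Lambda+\varepsilon)\quad\text{on }J.
\]
Integration against an element of $\MM(J)$ shows that $c_0\neq0$, so we may assume that $c_0=1$. As the inequality is strict and both sides are continuous, we may also assume that the $c_i$ are rational. If $L_i=L_{Q_i,\eta_i}$, then $\varphi=\sum c_i\log|Q_i|$ has the required property.
\end{proof}

\subsection{Polynomials of small degree}

In the variable $x=u/(u+w)$, the following lemma is the classical statement that a polynomial of degree $n$ with a zero of order at least $\theta n$ at the origin attains its norm on $[0,1]$ in $[\theta^2,1]$, see \cite{KL}. We include the proof.

\begin{Lemma}\label{lem:incomplete}
Let $u,R>0$, let $n\geqslant1$, and let $F$ be a polynomial of degree $k\leqslant n$. If $(1-k/n)^2\geqslant u/(u+R)$, then
\[
\sup_{w\geqslant0}\frac{|F(w)|}{(u+w)^n}=\max_{0\leqslant w\leqslant R}\frac{|F(w)|}{(u+w)^n}.
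\]
\end{Lemma}

\begin{proof}
Let $B$ be the right-hand side. Write $w=R(\zeta+1)^2/(4\zeta)$ with $|\zeta|\geqslant1$, and $u=R(\eta-1)^2/(4\eta)$ with $\eta>1$. Then
\[
u+w=\frac{R(\zeta+\eta)(\zeta\eta+1)}{4\zeta\eta},\qquad
\frac{\eta-1}{\eta+1}=\Big(\frac{u}{u+R}\Big)^{1/2}.
\]
The function
\[
H(\zeta)=F(w)\,\zeta^{-k}\Big(\frac{R(\zeta\eta+1)^2}{4\eta\zeta^2}\Big)^{-n}
\]
is holomorphic on $|\zeta|\geqslant1$, including at infinity. On the unit circle one has $w\in[0,R]$ and $|\zeta+\eta|=|\zeta\eta+1|$, so that $|H|\leqslant B$. By the maximum principle, for real $\zeta\geqslant1$, that is for $w\geqslant R$,
\[
\frac{|F(w)|}{(u+w)^n}\leqslant B\,\zeta^{k-n}\Big(\frac{\zeta\eta+1}{\zeta+\eta}\Big)^n .
\]
The right-hand side equals $B$ at $\zeta=1$. It is non-increasing in $\zeta$, because
\[
\zeta\frac{\mathrm d}{\mathrm d\zeta}\log\frac{\zeta\eta+1}{\zeta+\eta}
=\frac{\eta-\eta^{-1}}{\zeta+\zeta^{-1}+\eta+\eta^{-1}}
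\leqslant\frac{\eta-1}{\eta+1}\leqslant1-\frac kn .\qedhere
\]
\end{proof}

\section{The integer Chebyshev constant of a plane segment}

\subsection{Definition and continuity}

We view the elements of $\RR^2$ as column vectors, and we put $J_0=[-1/2,1/2]$ and $S=\{(x,1):x\in J_0\}$.

\begin{Definition}
For $A\in\GL_2(\RR)$, let $T_n(A)$ be the least supremum norm on the segment $AS$ of a non-zero binary form of degree $n$ with integer coefficients. We set $T(A):=\inf_{n\geqslant1}T_n(A)^{1/n}$.
\end{Definition}

Clearly $T(UA)=T(A)$ for $U\in\GL_2(\ZZ)$, and $T(\kappa A)=\kappa T(A)$ for $\kappa>0$. To the interval $I=[\xi-\ell/2,\xi+\ell/2]$ we attach the matrix
\[
A_I=\begin{pmatrix}1&\xi\\0&1\end{pmatrix}
\begin{pmatrix}\ell^{1/2}&0\\0&\ell^{-1/2}\end{pmatrix}\in\SL_2(\RR).
\]
Since $\ell^{1/2}A_IS=I\times\{1\}$, one has
\begin{equation}\label{eq:tT}
t(I)=\ell^{1/2}\,T(A_I),\qquad t_1(I)=\ell^{1/2}\,T_1(A_I).
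\end{equation}

\begin{Proposition}\label{prop:continuity}
The function $T$ is continuous on $\GL_2(\RR)$.
\end{Proposition}

\begin{proof}
Let $H\in\GL_2(\RR)$ be close to the identity. For $x\in J_0$, write $H(x,1)=\kappa(x)\,(x',1)$, and put
\[
\beta(H)=\max_{x\in J_0}|\kappa(x)|\,\mathrm e^{G_{J_0}(x')}.
\]
Then $\beta(H)\to1$ as $H$ tends to the identity. If $F$ is a form of degree $n$, inequality \eqref{eq:Bernstein} for the polynomial $x\mapsto F(A(x,1))$ gives $\|F\|_{AHS}\leqslant\beta(H)^n\|F\|_{AS}$. Hence $T(AH)\leqslant\beta(H)T(A)$. In the same way, $T(A)\leqslant\beta(H^{-1})T(AH)$.
\end{proof}

\subsection{Comparison with linear forms}

Let $A\in\SL_2(\RR)$. As $L$ runs over the linear forms with integer coefficients, the pairs $(\alpha,\beta)$ defined by $L(A(x,1))=\alpha x+\beta$ form a lattice of covolume $1$. The number $T_1(A)$ is the first minimum of this lattice for the norm
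\begin{equation}\label{eq:norm}
(\alpha,\beta)\longmapsto|\alpha|/2+|\beta|.
\end{equation}
The unit ball of this norm has area $4$, so $T_1(A)\leqslant1$ by Minkowski's theorem.

\begin{Proposition}\label{prop:linear}
Let $A\in\SL_2(\RR)$ and $b=T_1(A)$. Then $b/12\leqslant T(A)\leqslant b$. If $b\leqslant1/2$, then $T(A)\geqslant b/(1+8b^2)$.
\end{Proposition}

\begin{proof}
The upper bound holds by definition. Let $L$ be a linear form realising the minimum $b$. It is primitive, so it belongs to a basis $(L,L')$ of the integral linear forms. Parametrise $AS$ affinely by $r\in[0,1]$, starting at an endpoint where $|L|=b$. The restrictions $v(r)$ and $v_1(r)$ of $L$ and $L'$ are affine functions whose Wronskian is $\pm1$. After changing the sign of $L$, we have $v(r)=b-\alpha r$ with $0\leqslant\alpha\leqslant2b$.

Put $y=v_1/v$. As long as $v$ is positive, one has $|\mathrm dy/\mathrm dr|=v^{-2}$, and therefore
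\[
|y(r)-y(0)|=\frac{r}{b\,v(r)},\qquad
\frac1{v(r)}=\frac1b+\alpha\,|y(r)-y(0)| .
\]
The first formula shows that, on the part of $[0,1]$ where $v>0$, the function $|y-y(0)|$ takes all values in $[0,b^{-2}]$. Let $0<\rho\leqslant\min(4,b^{-2})$. By the second formula, there is a part of the segment on which $y$ covers an interval $J$ of length $\rho$ and $v\geqslant b/(1+2\rho b^2)$.

A non-zero integral form of degree $n$ restricts there to $v^nQ(y)$, where $Q\in\ZZ[Y]$ is non-zero and of degree at most $n$. By \eqref{eq:capacity}, $\|Q\|_J\geqslant(\rho/4)^n$. Hence
\[
T(A)\geqslant\frac{\rho}{4}\cdot\frac{b}{1+2\rho b^2}.
\]
We conclude by taking $\rho=1$ in general, and $\rho=4$ when $b\leqslant1/2$.
\end{proof}

\section{Intervals close to a rational number}

\subsection{Preliminaries}

For $a\in\RR$, we write $\MM_a=\MM([a,a+16])$. For $\mu\in\MM_a$ and $u>0$, we put
\[
E(\mu)=\int(y-a)\dd\mu(y),\qquad
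\gamma(\mu,u)=\exp\int\log(u+y-a)\dd\mu(y),
\]
and we denote by $V(\mu)$ the variance of $\mu$. These are continuous functions of $\mu$. Let
\[
\gamma_a(u):=\min_{\mu\in\MM_a}\gamma(\mu,u).
\]
For a set $J$ with $[a,a+16]\subseteq J\subseteq[a,+\infty[$, we define
\[
\tau_J(a,u):=\inf_{n,F}\ \sup_{y\in J}\frac{|F(y)|^{1/n}}{u+y-a},
\]
where $n\geqslant1$ and $F\in\ZZ[Y]$ is non-zero and of degree at most $n$.

\begin{Lemma}\label{lem:Mobius}
Let $p,q,u,I$ be as in Theorem~\ref{thm:B}. Choose integers $r,s$ with $qr-ps=1$, and put $a=u-s/q$. Then $a\equiv u+\bar p/q\pmod 1$, and $q\,t(I)=\tau_J(a,u)$ for some set $J$ with $[a,a+16]\subseteq J\subseteq[a,+\infty[$.
\end{Lemma}

\begin{proof}
The congruence follows from $s\equiv-\bar p\pmod q$. Let $M(y)=(py+r)/(qy+s)$. Then
\[
qy+s=q(u+y-a),\qquad M(y)=\frac pq+\frac{u\,\delta}{u+y-a}.
\]
Hence $J=\{y\geqslant a:M(y)\in I\}$ contains $[a,a+16]$, and $M(J)$ is dense in $I$. Since $qr-ps=1$, the map
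\[
P\longmapsto F(Y)=(qY+s)^nP(M(Y))
\]
is a permutation of the non-zero integer polynomials of degree at most $n$. Moreover $q\,|P(M(y))|^{1/n}=|F(y)|^{1/n}/(u+y-a)$ for $y\in J$.
\end{proof}

\subsection{An exact formula}

\begin{Proposition}\label{prop:exact}
Let $u\geqslant30$ and $[a,a+16]\subseteq J\subseteq[a,+\infty[$. Then
\[
\tau_J(a,u)=1/\gamma_a(u).
\]
\end{Proposition}

\begin{proof}
Suppose that $|F(y)|^{1/n}\leqslant B(u+y-a)$ on $J$. Taking logarithms and integrating against $\mu\in\MM_a$, we obtain $1\leqslant B\gamma(\mu,u)$. Hence $\tau_J(a,u)\geqslant1/\gamma_a(u)$.

For the converse, consider on $[a,a+16]$ the function
\[
f(y)=u\log\Big(1+\frac{y-a}{u}\Big).
\]
It satisfies $0\leqslant f(y)\leqslant y-a$, and the minimum of $\int f\dd\mu$ on $\MM_a$ is $\Lambda=u\log(\gamma_a(u)/u)\geqslant0$. Let $0<\varepsilon\leqslant1/100$. By Lemma~\ref{lem:duality}, there is an auxiliary function $\varphi=\frac1N\log|Q|$ with $\varphi\leqslant f-\Lambda+\varepsilon$ on $[a,a+16]$. By Lemma~\ref{lem:degree}, $\deg(\varphi)<11/2$.

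For $j\geqslant1$, put $F=Q^j$ and $n=\lceil jNu\rceil$. On $[a,a+16]$ we have
\[
\log|F(y)|\leqslant n\log\Big(1+\frac{y-a}{u}\Big)-jN(\Lambda-\varepsilon),
\]
that is,
\begin{equation}\label{eq:small}
\frac{|F(y)|^{1/n}}{u+y-a}\leqslant\frac1u\exp\Big(-\frac{jN}{n}(\Lambda-\varepsilon)\Big).
\end{equation}
Now $\deg(F)/n\leqslant11/(2u)$, and for $u\geqslant30$
\[
\Big(1-\frac{11}{2u}\Big)^2\Big(1+\frac{16}{u}\Big)
=1+\frac5u-\frac{583}{4u^2}+\frac{484}{u^3}\geqslant1 .
\]
By Lemma~\ref{lem:incomplete} with $R=16$ and $w=y-a$, the inequality \eqref{eq:small} holds for all $y\geqslant a$. Letting $j\to\infty$ and then $\varepsilon\to0$, we obtain $\tau_J(a,u)\leqslant u^{-1}\mathrm e^{-\Lambda/u}=1/\gamma_a(u)$.
\end{proof}

\begin{Proposition}\label{prop:first}
For every $a\in\RR$, one has $\lambda(a)=\min_{\mu\in\MM_a}E(\mu)\leqslant2$. For $u\geqslant30$,
\[
u+\lambda(a)-\frac{16}{u}\leqslant\gamma_a(u)<u+\lambda(a).
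\]
Moreover, $\gamma_a(u)-u$ is a strictly increasing function of $u$.
\end{Proposition}

\begin{proof}
Let $\lambda'=\min_{\MM_a}E$. The equilibrium measure of $[a,a+4]$ shows that $\lambda'\leqslant2$, and Theorem~\ref{thm:Smith} shows that $\lambda(a)\leqslant\lambda'$.

For $0\leqslant w\leqslant16$, one has $u\log(1+w/u)\geqslant w-w^2/(2u)\geqslant(1-8/u)w$. Since $\mathrm e^x\geqslant1+x$, it follows that, for $u\geqslant30$,
\begin{equation}\label{eq:lower}
\gamma_a(u)\geqslant u+(1-8/u)\lambda'\geqslant u+\lambda'-16/u .
\end{equation}

Next we use the norm argument of \cite{BE}. Suppose that $|F(y)|^{1/n}\leqslant B(u+y-a)$ for all $y\geqslant a$. If $\alpha\in\cA(a)$ is not a root of $F$, the norm of $F(\alpha)$ is a non-zero integer. By the inequality between the arithmetic and geometric means,
\[
1\leqslant B\Big(u+\frac{\tr(\alpha)}{\deg(\alpha)}-a\Big).
\]
This holds for all but finitely many $\alpha\in\cA(a)$, so $1\leqslant B(u+\lambda(a))$. Proposition~\ref{prop:exact} with $J=[a,+\infty[$ gives $\gamma_a(u)\leqslant u+\lambda(a)$. Comparing with \eqref{eq:lower} and letting $u\to\infty$, we get $\lambda'\leqslant\lambda(a)$. Thus $\lambda'=\lambda(a)$.

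By Lemma~\ref{lem:variance}, no $\mu\in\MM_a$ is a Dirac measure. Jensen's inequality then gives $\gamma(\mu,u)<u+E(\mu)$, which proves the strict upper bound. It also gives
\[
\frac{\partial}{\partial u}\gamma(\mu,u)=\gamma(\mu,u)\int\frac{\mathrm d\mu(y)}{u+y-a}>1 .
\]
So each function $\gamma(\mu,u)-u$ is strictly increasing. The same holds for their minimum, since it is attained for each $u$.
\end{proof}

\subsection{The second term}

\begin{Definition}\label{def:sigma}
We denote by $\sigma^2(a)$ the maximum of $V(\mu)$ on the non-empty compact set $\{\mu\in\MM_a:E(\mu)=\lambda(a)\}$, and we put $\sigma^2=\sigma^2(0)$.
\end{Definition}

By Lemma~\ref{lem:variance}, one has $\sigma^2(a)\geqslant\sqrt{\mathrm e}$.

\begin{Proposition}\label{prop:second}
For fixed $a$ and $u\to\infty$,
\[
\gamma_a(u)=u+\lambda(a)-\frac{\sigma^2(a)+o(1)}{2u}.
\]
\end{Proposition}

\begin{proof}
All our measures are supported in $[a,a+16]$. Expanding the logarithm and the exponential, we therefore have, uniformly for $\mu\in\MM_a$,
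\begin{equation}\label{eq:expansion}
\gamma(\mu,u)=u+E(\mu)-\frac{V(\mu)}{2u}+O(u^{-2}).
\end{equation}
A measure realising the maximum in Definition~\ref{def:sigma} gives the required upper bound for $\gamma_a(u)$.

Choose $\mu_u\in\MM_a$ with $\gamma(\mu_u,u)=\gamma_a(u)$. By \eqref{eq:expansion} and Proposition~\ref{prop:first}, $E(\mu_u)\to\lambda(a)$. Every limit point $\mu$ of $(\mu_u)$ thus satisfies $E(\mu)=\lambda(a)$, so that $\limsup V(\mu_u)\leqslant\sigma^2(a)$. Since $E(\mu_u)\geqslant\lambda(a)$, the lower bound follows from \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $qr-ps=1$ and $s\geqslant30q>0$. Apply Lemma~\ref{lem:Mobius} with $\delta=1/(qs)$ and $\delta'=0$. Then $u=s/q$ and $a=0$, and Proposition~\ref{prop:exact} gives
\[
1/t([p/q,r/s])=q\,\gamma_0(s/q).
\]
In particular $1/t([0,1/m])=\gamma_0(m)$ for $m\geqslant30$. All assertions now follow from Propositions~\ref{prop:first} and~\ref{prop:second}.
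\end{proof}

\subsection{The periodic function $\lambda(\cdot)$}

\begin{Proposition}\label{prop:lambda}
The function $\lambda(\cdot)$ is continuous. There is $a_0>0$ such that $\lambda(a)=\lambda-a$ for $-a_0\leqslant a\leqslant0$.
\end{Proposition}

\begin{proof}
Fix $u\geqslant30$. As $y$ runs over $[a,a+16]$, the point $(y,1)/(u+y-a)$ describes the segment with endpoints $(a,1)/u$ and $(a+16,1)/(u+16)$. This segment is $A_aS$ for a matrix $A_a\in\GL_2(\RR)$ depending continuously on $a$. By Proposition~\ref{prop:exact}, $\gamma_a(u)=1/T(A_a)$, and this is continuous in $a$ by Proposition~\ref{prop:continuity}. By Proposition~\ref{prop:first}, $\gamma_a(u)-u$ tends to $\lambda(a)$ uniformly in $a$. Hence $\lambda(\cdot)$ is continuous.

For $a\leqslant0$, the inclusion $\cA(0)\subseteq\cA(a)$ gives $\lambda(a)+a\leqslant\lambda$. To prove the opposite inequality, let $0<\varepsilon\leqslant1/100$. By Lemma~\ref{lem:duality} and Proposition~\ref{prop:first}, there is an auxiliary function $\varphi$ with
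\begin{equation}\label{eq:aux}
\varphi(y)\leqslant y-\lambda+\varepsilon
\end{equation}
on $[0,16]$. By Lemma~\ref{lem:degree}, $\deg(\varphi)<11/2$. Write $\varphi=c\log|y|+\psi$, where $c\geqslant0$ and $\psi$ is an auxiliary function which is finite at $0$. Then $\psi(0)\geqslant0$ and $\deg(\psi)<11/2$.

We first bound $c$ from below. Fix $\eta\in\,]0,1[$ with $\frac{11}2G_{[\eta,1]}(0)\leqslant1/10$. Schur's bound $\lambda\geqslant\sqrt{\mathrm e}$, see \cite{Schur}, and \eqref{eq:aux} give $\psi\leqslant-3/5+c\log(1/\eta)$ on $[\eta,1]$. By \eqref{eq:Bernstein},
\[
0\leqslant\psi(0)\leqslant-1/2+c\log(1/\eta).
\]
Hence $c\geqslant c_0:=1/(2\log(1/\eta))$.

On $[1,2]$ we have $\psi\leqslant\varphi\leqslant1$. By \eqref{eq:Bernstein} again, $\psi\leqslant C$ on $[-1,0]$, where $C=1+\frac{11}2G_{[1,2]}(-1)$. Choose $a_0\in\,]0,1[$ with $c_0\log a_0+C\leqslant-3$. This choice does not depend on $\varepsilon$. On $[-a_0,0]$ we get $\varphi(y)\leqslant-3\leqslant y-\lambda$, so that \eqref{eq:aux} holds on $[-a_0,16]$.

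Let $-a_0\leqslant a\leqslant0$. Integrating \eqref{eq:aux} against $\mu\in\MM_a$, we find $0\leqslant E(\mu)+a-\lambda+\varepsilon$. As $\mu$ and $\varepsilon$ are arbitrary, $\lambda(a)+a\geqslant\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:Mobius} and Proposition~\ref{prop:exact}, $1/(q\,t(I))=\gamma_a(u)$, where $a\equiv u+\bar p/q\pmod 1$ does not depend on $\delta'$. The inequalities are those of Proposition~\ref{prop:first}. By Proposition~\ref{prop:lambda}, the periodic function $\lambda(\cdot)$ is continuous and non-constant. Finally, the case $p/q=0/1$ shows that $1/t([0,x])-1/x-\lambda(1/x)$ tends to $0$ with $x$. The set of limit points of $1/t([0,x])-1/x$ is therefore the interval $\lambda(\RR)$.
\end{proof}

\section{Intervals in arbitrary position}

\subsection{Strictness of the Hilbert--Fekete inequality}

Bounds which improve on \eqref{eq:HF} by prescribing a factor of high multiplicity appear in \cite{Amoroso,BE,Pritsker}. The next lemma is a form of this principle, adapted to a single rational point.

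\begin{Lemma}\label{lem:rational}
Let $I$ be an interval of length $4c$, and suppose that $t(I)\geqslant c^{1/2}$. Then $q\,\mathrm e^{G_I(p/q)}\geqslant c^{-1/2}$ for all integers $p,q$ with $q\geqslant1$.
\end{Lemma}

\begin{proof}
Let $e_0\leqslant\dots\leqslant e_n$ be the successive minima, for the norm $\|\cdot\|_I$, of the lattice of integer polynomials of degree at most $n$. The monic Chebyshev polynomial $C_k$ of degree $k$ on $I$ satisfies $\|C_k\|_I\leqslant2c^k$. So the unit ball contains all $\sum_{k=0}^nb_kC_k$ with $|b_k|\leqslant c^{-k}/(2n+2)$, and Minkowski's second theorem gives
\[
\prod_{i=0}^n\big(e_i\,c^{-n/2}\big)\leqslant(2n+2)^{n+1}.
\]
Each factor is at least $1$, because $e_0\geqslant t(I)^n$. With $k=\lfloor\sqrt n\rfloor$, we deduce that
\[
e_{n-k}\leqslant c^{n/2}(2n+2)^{(n+1)/(k+1)}=c^{n/2}\,\mathrm e^{o(n)}.
\]

Let $x_0=p/q$. The polynomials of degree at most $n$ which are divisible by $(X-x_0)^{k+1}$ form a space of dimension $n-k$. There are $n-k+1$ linearly independent integer polynomials of degree at most $n$ and of norm at most $e_{n-k}$. One of them, say $P$, therefore satisfies $P^{(j)}(x_0)\neq0$ for some $j\leqslant k$. The number $P^{(j)}(x_0)/j!$ belongs to $q^{-n}\ZZ$. For $0<\rho\leqslant1$, Cauchy's inequality and \eqref{eq:Bernstein} give
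\[
q^{-n}\leqslant\rho^{-k}\,c^{n/2}\,\mathrm e^{o(n)}\exp\Big(n\max_{|z-x_0|=\rho}G_I(z)\Big).
\]
We take $n$-th roots, let $n\to\infty$, and then let $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} (1) and (2)]
Let $I=[\xi-2c,\xi+2c]$ with $0<c<1$. By Dirichlet's approximation theorem, there are integers $p,q$ with
\[
1\leqslant q<c^{-1/2},\qquad|q\xi-p|\leqslant c^{1/2}.
\]
Put $\zeta=\mathrm e^{G_I(p/q)}$. If $p/q\in I$, then $\zeta=1$ and $q\zeta<c^{-1/2}$. Otherwise $|p/q-\xi|=c(\zeta+\zeta^{-1})>c\zeta$, so that
\[
q\zeta<|q\xi-p|/c\leqslant c^{-1/2}.
\]
In both cases Lemma~\ref{lem:rational} shows that $t(I)<c^{1/2}=|I|^{1/2}/2$. This proves (1). Assertion (2) follows from \eqref{eq:tT} and Proposition~\ref{prop:linear}.
\end{proof}

\subsection{The limiting distribution}

Let $X=\SL_2(\ZZ)\backslash\SL_2(\RR)$, with its invariant probability measure $\mathbf m$. We use two classical results.

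The first is the equidistribution of long closed horocycles \cite{Sarnak}. If $\xi$ is uniformly distributed in $[0,1]$ and $I=[\xi-\ell/2,\xi+\ell/2]$, then the law of the class of $A_I$ in $X$ converges weakly to $\mathbf m$ as $\ell\to0$.

The second is Siegel's mean value theorem \cite{Siegel}. For a lattice of covolume $1$ distributed according to $\mathbf m$, the expected number of primitive vectors in a bounded convex set of area $\mathsf a$ is $6\mathsf a/\pi^2$.

\begin{proof}[Proof of Theorem~\ref{thm:C} (3)]
By Proposition~\ref{prop:continuity}, $T$ is a continuous function on $X$. By \eqref{eq:tT} and the equidistribution of horocycles, the law of $\ell^{-1/2}t(I)$ converges to the image $\nu$ of $\mathbf m$ under $T$.

Since $\mathbf m$ has full support, the support of $\nu$ is the closure of $T(X)$, and the classes of the matrices $A_I$ with $|I|<4$ are dense in $X$. Assertion (1) thus gives $T\leqslant1/2$ on $X$. If $|I|\geqslant4$, then $t(I)=1$ by \eqref{eq:capacity}, so $T(A_I)=|I|^{-1/2}$. Hence $T$ takes every value in $]0,1/2]$, and the support of $\nu$ is $[0,1/2]$.

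Let $0<x<2^{-1/2}$. Two vectors whose norms \eqref{eq:norm} are at most $x$ have a determinant of modulus at most $2x^2<1$. So a lattice of covolume $1$ has at most one pair of opposite primitive vectors in the ball of radius $x$, whose area is $4x^2$. By Siegel's theorem,
\[
\mathbf m(\{T_1\leqslant x\})=12x^2/\pi^2 .
\]
Suppose now that $x\leqslant1/24$ and $T(A)\leqslant x$. Proposition~\ref{prop:linear} gives first $T_1(A)\leqslant12x\leqslant1/2$, and then
\[
T_1(A)\leqslant x\big(1+8T_1(A)^2\big)\leqslant x+1152x^3 .
\]
Therefore
\[
\{T_1\leqslant x\}\subseteq\{T\leqslant x\}\subseteq\{T_1\leqslant x+1152x^3\},
\]
and $\nu([0,x])=12x^2/\pi^2+O(x^4)$.
\end{proof}

\end{document}
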